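\documentclass[preprint,a4paper,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CHISP}{\chi_{sp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\back}{\operatorname{back}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\lost}{\operatorname{lost}}

\begin{document}
\begin{frontmatter}

\title{On the signed chromatic number of $K_n$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homomorphism of signed graphs is a vertex-mapping that, after a suitable switching, sends every edge to an edge of the same sign. The signed chromatic number of a signed graph is the least order of a signed graph to which it has a homomorphism. Bensmail, Das, Nandi, Pierron, Sen and Sopena asked how large this number can be for $K_n$-minor-free graphs, as a first step towards a signed analogue of Hadwiger's Conjecture. The best available bounds differ by a factor of order $\log n$ in the exponent.

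We determine the answer up to a factor $1+o(1)$. It is $(1+o(1))\,2^{c(n)-1}$, where $c(n)=(0.319\ldots+o(1))\,n\sqrt{\ln n}$ is the extremal function for $K_n$-minors. Without switching, it is $(1+o(1))\,2^{c(n)}$. The same formulas give the least order of a homomorphism bound for every minor-closed class whose density is large compared with the order of its largest clique.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The largest chromatic number in a minor-closed class is the subject of the Four-Color Theorem and of Hadwiger's Conjecture. The same question has been studied for graphs with two kinds of edges, first by Alon and Marshall~\cite{AM} and then, with switching allowed, by Naserasr, Rollov\'a and Sopena~\cite{NRS}. We answer it asymptotically for $K_n$-minor-free graphs. We first give the definitions and the known bounds, and then state our results.

\subsection{Signed graphs and homomorphisms}

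All graphs are finite and simple. A \textit{signed graph} $(G,\sigma)$ consists of a graph $G$ and a \textit{signature} $\sigma:E(G)\to\{+,-\}$. Signs are multiplied like $\pm1$. To \textit{switch} a vertex is to reverse the signs of its incident edges.

An \textit{sp-homomorphism} of $(G,\sigma)$ to $(H,\pi)$ is a mapping $V(G)\to V(H)$ that sends each edge to an edge of the same sign. A \textit{homomorphism} is a mapping that becomes an sp-homomorphism once some vertices of $G$ are switched. The least order of a target $(H,\pi)$ is the \textit{sign-preserving chromatic number} $\CHISP((G,\sigma))$ in the first case, and the \textit{signed chromatic number} $\chi_s((G,\sigma))$ in the second. They satisfy $\chi_s\le\CHISP\le2\chi_s$, see~\cite{NRS,OPS}.

For a class $\F$ of graphs, $\CHISP(\F)$ and $\chi_s(\F)$ are the maxima over all $G\in\F$ and all signatures. A \textit{bound} of $\F$ is a signed graph receiving a homomorphism from every $(G,\sigma)$ with $G\in\F$. An \textit{sp-bound} is defined likewise. The \textit{density} of $\F$ is the supremum of $|E(G)|/|V(G)|$ over $G\in\F$.

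\subsection{Excluding a complete minor}

Let $\F_n$ be the class of $K_n$-minor-free graphs, and let $c(n)$ be its density. Kostochka~\cite{Kos} and Thomason~\cite{Tho84} found the order of magnitude of $c(n)$. Thomason~\cite{Tho01} later proved that
\begin{equation}\label{eq:thomason}
c(n)=(\alpha+o(1))\,n\sqrt{\ln n},\qquad\text{where }\alpha=0.319\ldots
\end{equation}

Bensmail, Das, Nandi, Pierron, Sen and Sopena~\cite{BDNPSS} proposed to look for analogues of Hadwiger's Conjecture for $\chi_s$ and $\CHISP$. They proved
$$\frac{2^n-2}{3}\le\chi_s(\F_n)\le5\binom{n-1}{2}2^{5\binom{n-1}{2}-2}$$
and asked how these bounds can be sharpened.

The closest earlier work is that of Gu\'spiel and Gutowski~\cite{GG}. They showed that a class of density $d$ and acyclic chromatic number at most $r$ has an sp-bound of order at most $q\binom{q}{\lceil d\rceil}2^{\lceil d\rceil}$, where $q=8\lceil d\rceil r^4$, and none of order less than $2^d$. Together with~\eqref{eq:thomason}, this gives
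$$2^{c(n)}\le\CHISP(\F_n)\le2^{O(c(n)\log n)}.$$
To our knowledge these were the best available bounds.

\subsection{Our contribution}

We show that the lower bound is asymptotically exact, leading constant included.

\begin{theorem}\label{th:main}
As $n\to\infty$,
$$\chi_s(\F_n)=(1+o(1))\,2^{c(n)-1}\qquad\text{and}\qquad\CHISP(\F_n)=(1+o(1))\,2^{c(n)}.$$
In particular, both numbers are $2^{(\alpha+o(1))n\sqrt{\ln n}}$.
\end{theorem}

The theorem holds although $c(n)$ itself is known only up to a factor $1+o(1)$, and the proof uses no description of the extremal graphs. It is a special case of the following result (proved in Section~\ref{sec:sharp}).

\begin{theorem}\label{th:sharp}
There are absolute constants $d_0$ and $C$ with the following property. Let $\F$ be a minor-closed class with $K_n\notin\F$ and density $d\ge\max\{d_0,200n\}$. Then $\F$ has a bound of order at most $(1+Cd^{-1/40})\,2^{d-1}$.
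\end{theorem}

Some hypothesis relating $d$ and $n$ is necessary (see Section~\ref{sec:conclusion}). Without one, a tool from our proof still gives the answer up to a polynomial factor (Section~\ref{sec:codes}).

\begin{theorem}\label{th:poly}
Every proper minor-closed class of density $d\ge1$ has an sp-bound of order $O(d^{19}2^d)$.
\end{theorem}

We think of the image of a vertex as a label of about $d$ bits, such that the sign of an edge can be read from the labels of its ends. Theorem~\ref{th:poly} wastes $O(\log d)$ bits per vertex, while Theorem~\ref{th:sharp} may waste only $o(1)$. Most vertices will be mapped into a random signed graph, which wastes almost nothing. A random target cannot cope with vertices that have almost the same signed neighborhood, nor with vertices that have too many neighbors already mapped. We mark such vertices and find unused bits to pay for treating them separately. The key fact is Lemma~\ref{lem:contract}: in a minor-closed class, a vertex with about $d$ neighbors in a set forces that set to have substantially fewer edges than the density permits.

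Several ideas come from elsewhere. Alon~\cite{Alon} used a random graph, Talagrand's inequality and a separate treatment of symmetric instances to construct asymptotically optimal induced-universal graphs. Alstrup, Kaplan, Thorup and Zwick~\cite{AKTZ} used a few special vertices to recover the cost of indices in labels. Our linear codes combine the out-colorings of~\cite{GG} with linear retrieval structures~\cite{DP} and rank-preserving families of matrices~\cite{GR}.

\section{Definitions, terminology, and preliminary results}

We write $e(P)$ for the number of edges inside a vertex set $P$, and $\deg(u,P)$ for the number of neighbors of $u$ in $P$. We put $t^+=\max\{t,0\}$.

A \textit{sharing} $x$ of a graph assigns to every edge $uv$ two \textit{shares} $x(u,v),x(v,u)\ge0$ with sum~$1$. The \textit{load} of $u$ is $L_x(u)=\sum_v x(u,v)$. An orientation is a sharing with integer shares, and its loads are the out-degrees. We use the following standard form of Hakimi's theorem.

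\begin{lemma}[Hakimi~\cite{Hak}]\label{lem:hakimi}
Given real numbers $b_v$, a graph has a sharing with $L_x(v)\le b_v$ for all $v$ if and only if $e(P)\le\sum_{v\in P}b_v$ for every vertex set $P$. If the $b_v$ are integers, the sharing can be taken to be an orientation.
\end{lemma}

An \textit{out-coloring} of an oriented graph is a proper coloring in which, at each vertex, the out-neighbors have distinct colors and none of these colors appears on an in-neighbor.

\begin{lemma}[Gu\'spiel, Gutowski~\cite{GG}]\label{lem:out}
If $G$ has acyclic chromatic number at most $r$, then every orientation of $G$ with out-degrees at most $D$, where $D\ge1$, has an out-coloring with $8Dr^4$ colors.
\end{lemma}

For $G\in\F_n$ with $n\ge3$, one may take $r=5\binom{n-1}{2}$, by van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz~\cite{HOQRS}. The next statement is the usual iterated form of the separator theorem.

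\begin{lemma}[Alon, Seymour, Thomas~\cite{AST}]\label{lem:sep}
For $G\in\F_n$ and $0<\zeta<1$, one can delete at most $\zeta|V(G)|$ vertices so that every remaining component has $O(n^3/\zeta^2)$ vertices.
\end{lemma}

Besides the Chernoff bounds and the Local Lemma, we need one case of Talagrand's inequality.

\begin{lemma}[see~\cite{AS}, Theorem 7.7.1]\label{lem:tal}
Let $Y\ge0$ be an integer-valued function of independent random variables. Suppose that changing one variable changes $Y$ by at most $1$, and that whenever $Y\ge b$, this is certified by the values of at most $hb$ variables. Then $\Pr(Y=0)\Pr(Y\ge b)\le\exp(-b/(4h))$.
\end{lemma}

The lower bounds come from a counting argument that goes back to Kostochka, Sopena and Zhu~\cite{KSZ}; see also~\cite{GG}.

\begin{proposition}\label{prop:lower}
If $\F$ has density $d$, then its sp-bounds have order at least $2^d$ and its bounds have order at least $2^{d-1}$.
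\end{proposition}

\begin{proof}
Let $G\in\F$ and fix a target of order $N$. An sp-homomorphism determines the signature of $G$, so for an sp-bound we have $2^{|E(G)|}\le N^{|V(G)|}$. A homomorphism together with the set of switched vertices also determines the signature, so for a bound we have $2^{|E(G)|}\le(2N)^{|V(G)|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Theorem~\ref{th:sharp}]
As $\F_n$ is closed under disjoint unions, it has an sp-bound of order $\CHISP(\F_n)$, by~\cite[Lemma~5.1]{BDNPSS}. By~\eqref{eq:thomason}, Theorem~\ref{th:sharp} applies to $\F_n$ for large $n$. Hence
$2^{c(n)}\le\CHISP(\F_n)\le2\chi_s(\F_n)\le(1+o(1))2^{c(n)}$.
\end{proof}

\section{Proof of Theorem~\ref{th:poly}}\label{sec:codes}

Fix positive integers $q$ and $D$. A \textit{code} of \textit{size} $m$, where $0\le m\le D$, is a triple $(i,j,w)$ with $i\in[q]$, $j\in[3Dq]$ and $w\in\mathbb F_2^m$. We call $i$ its \textit{color}.

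\begin{lemma}\label{lem:codes}
There is a symmetric function $\Lambda$, depending only on $q$ and $D$, that assigns a sign to every pair of codes and has the following property. Let $(\Gamma,\sigma)$ be a signed graph with an orientation of out-degrees at most $D$ and an out-coloring $c$ with $q$ colors. Then each vertex $v$ can be given a code $\kappa(v)$, of color $c(v)$ and of size equal to its out-degree, so that $\Lambda(\kappa(u),\kappa(v))=\sigma(uv)$ for every edge $uv$.
\end{lemma}

\begin{proof}
Identify the signs with $\mathbb F_2$. For each $m\le D$ there are $q\times m$ matrices $H_{m,j}$, $j\in[3Dq]$, such that for every $m\times q$ matrix $A$ of rank $m$, some $AH_{m,j}$ is invertible. Indeed, a uniformly random matrix works for a given $A$ with probability more than $1/4$, and $2^{mq}(3/4)^{3Dq}<1$. For codes of sizes $m$ and $m'$, put
$$\Lambda\big((i,j,w),(i',j',w')\big)=(H_{m,j}w)_{i'}+(H_{m',j'}w')_{i}.$$

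Once the indices $j$ are chosen, the requirements form a square linear system in the vectors $w$, with one equation per arc. We choose the indices one vertex at a time. For the set $U$ of vertices already treated, let $M_U$ be the square submatrix whose rows are the arcs with tail in $U$ and whose columns are the variables of $U$. We keep $M_U$ invertible.

Consider a new vertex $u$ of out-degree $m$, and suppose it is given the matrix $H=H_{m,j}$. Then
$$M_{U\cup\{u\}}=\begin{pmatrix}M_U&BH\\ B'&EH\end{pmatrix},$$
where $B$, $B'$ and $E$ do not depend on $j$. The rows of $E$ are the unit vectors indexed by the colors of the out-neighbors of $u$. The nonzero columns of $B$ are indexed by colors of in-neighbors of $u$. Since $c$ is an out-coloring, $A=E+B'M_U^{-1}B$ contains an $m\times m$ permutation matrix, and so has rank $m$. Choose $j$ so that the Schur complement $AH$ is invertible. Then $M_{U\cup\{u\}}$ is invertible. At the end, the whole system can be solved.
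\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
The class does not contain $K_n$ for $n=\lfloor2d\rfloor+2$. By Lemmas~\ref{lem:hakimi} and~\ref{lem:out}, each of its graphs has an orientation with out-degrees at most $D=\lceil d\rceil$ and an out-coloring with $q=O(d^9)$ colors. By Lemma~\ref{lem:codes}, the complete graph on all codes, signed by $\Lambda$, is an sp-bound. Its order is at most $3Dq^22^{D+1}$.
\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

Throughout this section, $\F$, $n$ and $d$ are as in the theorem, and $d$ is large enough for all the inequalities below. We set
$$\tau=d^{1/40},\quad\gamma=\tau^{39}=d/\tau,\quad\eta=\tau^{-4},\quad\rho=\tau^{-5},\quad\lambda=\tau^{-9},\quad\theta=\tau^{-37},\quad s=d^8.$$
In Sections~\ref{sub:share}--\ref{sub:mark} we prepare a given signed graph $(G,\sigma)$ with $G\in\F$. In Sections~\ref{sub:random} and~\ref{sub:target} we build a target that depends only on $d$, and map $(G,\sigma)$ to it.

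\subsection{Sharing the edges}\label{sub:share}

\begin{lemma}\label{lem:dense}
Let $J$ be a graph with $d-\gamma<|V(J)|<d+\gamma$ in which every vertex has fewer than $\gamma$ non-neighbors. Then $J$ has a $K_n$-minor.
\end{lemma}

\begin{proof}
It suffices to show that every set $X$ of at least $d/2$ vertices contains a clique of $41$ vertices that dominates $X$. Since $41n\le d/4$, we can then remove $n$ such cliques in turn, and they are the branch sets of a $K_n$-minor.

Build the clique greedily. At each step, at least $d/3$ vertices of $X$ are adjacent to all chosen vertices. If $Z\subseteq X$ is the set not yet dominated, one of these candidates is non-adjacent to at most $3\gamma|Z|/d=3|Z|/\tau$ vertices of $Z$, and we choose it. After $41$ steps, at most $2d(3/\tau)^{41}<1$ vertices remain undominated.
\end{proof}

\begin{lemma}\label{lem:contract}
For every $P\subseteq V(G)$,
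$$e(P)+\frac12\sum_{u\notin P}\big(\deg(u,P)-d+\gamma\big)^+\le d|P|.$$
\end{lemma}

\begin{proof}
We form a minor of $G$. Among the vertices $u\notin P$, keep those with $\deg(u,P)\ge d+\gamma$ and delete those with $\deg(u,P)\le d-\gamma$. Treat the others one at a time. The current graph on $P$ is a minor of $G$. So, by Lemma~\ref{lem:dense}, some vertex of $N(u)\cap P$ has at least $\gamma$ non-neighbors in $N(u)\cap P$. Contract $u$ into that vertex, retaining only the edges from $u$ to $P$. This adds at least $\gamma$ edges inside $P$.

The resulting minor belongs to $\F$. Hence
$$e(P)+\sum_{u\text{ contracted}}\gamma+\sum_{u\text{ kept}}\big(\deg(u,P)-d\big)\le d|P|.$$
The term for each such $u$ is at least $\frac12(\deg(u,P)-d+\gamma)$.
\end{proof}

We now obtain a sharing in which every vertex either has a small load or has many edges that are really divided between their ends. For a sharing $x$, write $\bar x(u,v)=\min\{x(u,v),x(v,u)\}$.

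\begin{lemma}\label{lem:share}
There are a sharing $x$ of $G$ and functions $a,a^*:V(G)\to\mathbb R$ such that:
\begin{enumerate}[(i)]
\item $L_x(u)\le d$ and $\sum_v\bar x(u,v)\ge L_x(u)-d+\gamma$ for every vertex $u$;
\item $\min\{x(u,v),\frac12\}$ is the median of $0$, $\frac12$ and $\frac12+a^*(v)-a(u)$, for all adjacent $u,v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $O_x(u)=\sum_v(2x(u,v)-1)^+=L_x(u)-\sum_v\bar x(u,v)$. Condition (i) consists of the convex constraints $L_x(u)\le d$ and $O_x(u)\le d-\gamma$. If no sharing satisfies them, then by separation there are $a_u,b_u\ge0$ such that every sharing satisfies
\begin{equation}\label{eq:dual}
\sum_u a_u\big(L_x(u)-d\big)+\sum_u b_u\big(O_x(u)-d+\gamma\big)>0.
\end{equation}
Consider an edge $uv$ with $a_u\le a_v$. Giving it entirely to $u$ contributes $a_u+b_u$ to the left side, and dividing it equally contributes $(a_u+a_v)/2$. Take the cheaper option, which contributes $a_u+\min\{b_u,(a_v-a_u)/2\}$. With $P_t=\{v:a_v>t\}$, the left side of~\eqref{eq:dual} becomes
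$$\int_0^\infty\big(e(P_t)-d|P_t|\big)\,dt+\frac12\sum_u\int_{a_u}^{a_u+2b_u}\big(\deg(u,P_t)-d+\gamma\big)\,dt.$$
Since $u\notin P_t$ for $t\ge a_u$, this is at most $0$ by Lemma~\ref{lem:contract}, a contradiction.

Among the sharings satisfying (i), let $x$ minimize $\frac12\sum_{uv\in E(G)}(x(u,v)-\frac12)^2$. The constraints are polyhedral, so they have Lagrange multipliers, which we again call $a_u,b_u\ge0$. For every edge $uv$, the number $t=x(u,v)-\frac12$ then minimizes
$$\tfrac12t^2+(a_u-a_v)t+2b_u\,t^++2b_v\,(-t)^+$$
on $[-\frac12,\frac12]$. Put $a(u)=a_u$ and $a^*(v)=a_v+2b_v$. If $a^*(v)\ge a(u)$, the minimizer is nonnegative. Otherwise it is $\max\{-\frac12,a^*(v)-a(u)\}$. This gives (ii).
\end{proof}

Fix $x$, $a$ and $a^*$ from now on.

\subsection{Cutting the graph into pieces}

We partition $V(G)$ into a sequence of \textit{pieces}. A vertex is \textit{earlier} or \textit{later} than $u$ if its piece comes before or after that of $u$. Let $\back(u)$ be the number of earlier neighbors of $u$, and put
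$$\mu(u)=\sum_{v\text{ earlier}}x(v,u),\qquad\ell(u)=\sum_{v\text{ not later}}x(u,v).$$
If $S$ is the piece of $u$, then
\begin{equation}\label{eq:back}
\back(u)+\sum_{v\in S}x(u,v)=\ell(u)+\mu(u).
\end{equation}
Two vertices are \textit{in conflict} if they are both earlier neighbors of some vertex.

\begin{lemma}\label{lem:pieces}
The pieces can be chosen so that:
\begin{enumerate}[(i)]
\item every piece induces a connected graph with at most $s$ vertices;
\item every piece $S$ has a sharing $x'$ of $G[S]$ with $\back(u)+L_{x'}(u)\le\ell(u)+1/\tau$ for all $u\in S$, and in particular $\back(u)\le d+1$;
\item every vertex is in conflict with at most $d^5$ earlier vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the pieces from last to first. Let $V'$ be the set of vertices not yet removed. Let $K$ be the graph on $V'$ in which two vertices are adjacent if they have a common removed neighbor, called a witness.

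A witness has at most $d+1$ neighbors in $V'$, so it serves at most $(d+1)^2/2$ edges of $K$. Assign a witness to each edge of $K$, keep one edge for each witness used, and contract that witness into one end of its edge. This gives a minor of $G$ on $V'$. Hence $|E(K)|\le d(d+1)^2|V'|/2\le d^3|V'|$.

Let $B$ consist of the vertices of degree more than $d^5$ in $K$, together with a set given by Lemma~\ref{lem:sep} for $G[V']$ and $\zeta=d^{-2}$. Then $|B|\le3|V'|/d^2$, and the components of $G[V'\setminus B]$ have at most $s$ vertices.

For $T\subseteq V'$, let $I(T)$ be the sum of $x(v,u)$ over the edges with $v\in V'\setminus T$ and $u\in T$. We have $I(V'\setminus B)\le d|B|\le|V'\setminus B|/\tau$. Take as the next piece a minimal nonempty set $S\subseteq V'\setminus B$ with $I(S)\le|S|/\tau$. As $I$ is additive over the components of $G[S]$, minimality makes $G[S]$ connected. So (i) and (iii) hold.

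For (ii), let $\emptyset\ne P\subseteq S$ and $T=S\setminus P$, and let $x(P,T)$ be the sum of $x(u,v)$ over $u\in P$, $v\in T$. By minimality, $I(T)\ge|T|/\tau$. Therefore
$$\sum_{u\in P}\mu(u)-x(P,T)=I(S)-I(T)\le|P|/\tau.$$
Summing~\eqref{eq:back} over $P$ now gives $e(P)\le\sum_{u\in P}(\ell(u)+1/\tau-\back(u))$, and Lemma~\ref{lem:hakimi} applies.
\end{proof}

\subsection{Marking vertices}\label{sub:mark}

An edge is \textit{flexible} if both its shares in $x$ are at least $\eta$. For a vertex $u$ in a piece $S$, define the following sums over its neighbors $v\in S$:
$$f(u)=\sum_{uv\text{ flexible}}\bar x(u,v),\qquad g(u)=\sum_{x(u,v)\ge\eta}x(u,v),\qquad\sm(u)=\sum_{x(u,v)<\eta}x(u,v).$$
For a set $R$, let $f_R(u)$, $g_R(u)$ and $\mu_R(u)$ be the sums defining $f(u)$, $g(u)$ and $\mu(u)$, restricted to $v\in R$.

\begin{lemma}\label{lem:anchors}
There is a set $R\subseteq V(G)$ such that, for every vertex $u$,
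$$|f_R(u)-\rho f(u)|\le\frac{\rho\gamma}{100},\qquad|g_R(u)-\rho g(u)|\le\frac{\rho\gamma}{100},$$
and $\mu_R(u)\ge\rho\mu(u)/3$ whenever $\mu(u)\ge\tau^8$.
\end{lemma}

\begin{proof}
Put each vertex in $R$ independently with probability $\rho$. For the last condition, count only the terms $x(v,u)\ge1/d$; the others sum to at most $2$. All terms lie in $[0,1]$, and $f(u),g(u)\le d$. By the Chernoff bounds, each condition fails with probability $\exp(-\Omega(\tau^3))$. Each condition involves at most $s$ vertices. Each vertex $v$ is involved in at most $2s+d^2$ conditions, since $L_x(v)\le d$. The Local Lemma applies.
\end{proof}

The vertices of $R$ are the \textit{anchors}. A vertex $u$ is \textit{exceptional} if
$$\ell(u)\le d-\gamma/100,\qquad\text{or}\qquad\mu(u)\ge\tau^8,\qquad\text{or}\qquad\sm(u)\ge\gamma/100.$$

Suppose that $u$ is not exceptional, and split the sum $\sum_v\bar x(u,v)$. Later neighbors contribute at most $L_x(u)-\ell(u)$, and earlier ones at most $\mu(u)$. There are at most $2d$ edges with $x(u,v)>1-\eta$, so the non-flexible edges inside the piece contribute at most $\sm(u)+2\eta d$. Thus Lemma~\ref{lem:share}(i) and~\eqref{eq:back} give
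\begin{equation}\label{eq:typical}
f(u)\ge0.9\gamma\qquad\text{and}\qquad d-\gamma/50\le g(u)+\back(u)\le d+\tau^8.
\end{equation}

We now define the sharing $y$ of $G$ that will actually be used.
\begin{itemize}
\item Inside a piece, start from $(1-\lambda)x'+\lambda x$. Then $u$ \textit{hands over} the amount $\theta\bar x(u,v)$ of its share to $v$ if $x(u,v)<\eta$, or if $u$ is an anchor and $uv$ is flexible.
\item If $v$ is an earlier neighbor of $u$, put $y(v,u)=x(v,u)/2$ when $v$ is an anchor and $u$ is exceptional. Put $y(v,u)=0$ otherwise.
\end{itemize}
Since $\theta\le\lambda/2$, we have
\begin{equation}\label{eq:keep}
y(u,v)\ge\lambda x(u,v)/2\quad\text{for all adjacent $u,v$ in the same piece.}
\end{equation}

\begin{lemma}\label{lem:loads}
Every vertex satisfies $L_y(u)\le d+5/\tau$. If $u$ is exceptional or an anchor, then $L_y(u)\le d-\tau^2/200$.
\end{lemma}

\begin{proof}
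The total handed over to $u$ is at most $2\theta\eta d+\theta f_R(u)\le3/\tau$. The shares of $u$ towards later vertices sum to at most $(L_x(u)-\ell(u))/2$. By~\eqref{eq:back} and Lemma~\ref{lem:pieces}(ii),
$$L_y(u)\le\frac{L_x(u)+\ell(u)}{2}+\frac4\tau+\lambda\mu(u)-\Delta(u).$$
Here $\Delta(u)$ is the total that $u$ hands over, increased by $\mu_R(u)/2$ if $u$ is exceptional.

If $\mu(u)\ge\tau^8$, then $\Delta(u)-\lambda\mu(u)\ge(\rho/6-\lambda)\mu(u)\ge\tau^2$, and we are done. Otherwise $\lambda\mu(u)\le1/\tau$, which gives the first bound. That bound improves by $\gamma/200$ if $\ell(u)\le d-\gamma/100$, and by $\theta\gamma/100=\tau^2/100$ if $\sm(u)\ge\gamma/100$. For a non-exceptional anchor it improves by $\theta f(u)\ge0.9\tau^2$.
\end{proof}

It remains to deal with vertices having almost the same signed neighborhood. For a sign $\xi$, a vertex $r$ is \textit{$\xi$-common} to $u$ and $u'$ if it is adjacent to both and $\sigma(u'r)=\xi\sigma(ur)$. Let $A(u)$ be the set of anchors $r$ in the piece of $u$ that are adjacent to $u$ and have $x(u,r)\ge\eta$.

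Let $u,u'$ be distinct vertices of one piece, neither of them exceptional or an anchor. They \textit{resemble} each other if $|\back(u)-\back(u')|\le2\tau$ and, for some sign $\xi$, each of $A(u)$ and $A(u')$ has at most $4\tau^{14}$ members that are not $\xi$-common to $u$ and $u'$.

Choose a maximal family of disjoint resembling pairs, and call their members \textit{twins}. Anchors, exceptional vertices and twins are \textit{marked}, and all other vertices are \textit{ordinary}. No two ordinary vertices resemble each other.

For each chosen pair, fix $\xi$ and name its members so that $a(u)\ge a(u')$. Let $Q$ be the set of $\xi$-common members of $A(u)$.

\begin{lemma}\label{lem:twins}
For every chosen pair, the following hold.
\begin{enumerate}[(i)]
\item Let $v\in\{u,u'\}$. The anchors $r$ in the piece of $v$ that are adjacent to $v$ and satisfy $a^*(r)\ge a(u)-\frac12+\eta$ are the members of $Q$ and at most $4\tau^{14}$ others.
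\item Both $\sum_{r\in Q}\min\{y(u,r),y(r,u')\}$ and $\sum_{r\in Q}\min\{y(u',r),y(r,u)\}$ are at least $\tau^{24}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use Lemma~\ref{lem:share}(ii). For a neighbor $r$ of $u$, the inequality on $a^*(r)$ is equivalent to $x(u,r)\ge\eta$. For a neighbor $r$ of $u'$, it implies $x(u',r)\ge\eta$. So the anchors described include $Q$, they lie in $A(v)$, and those that are $\xi$-common lie in $Q$. In particular, $Q\subseteq A(u')$.

(ii) For $r\in Q$, write $\alpha_r=x(u,r)$ and $\beta_r=x(u',r)$. Lemma~\ref{lem:share}(ii) gives $\beta_r\ge\min\{\alpha_r,\frac12\}$. By~\eqref{eq:typical} and Lemma~\ref{lem:anchors},
$$\sum_{r\in Q}\min\{\beta_r,1-\alpha_r\}\ge\sum_{r\in Q}\min\{\alpha_r,1-\alpha_r\}\ge f_R(u)-4\tau^{14}\ge0.8\rho\gamma.$$
Also $g(u)-g(u')\ge-0.03\gamma$ by~\eqref{eq:typical}, so
$$\sum_{r\in Q}(\alpha_r-\beta_r)\ge g_R(u)-4\tau^{14}-g_R(u')\ge-0.1\rho\gamma.$$
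Since $\min\{\alpha_r,1-\beta_r\}=\min\{\beta_r,1-\alpha_r\}+\alpha_r-\beta_r$, we get $\sum_{r\in Q}\min\{\alpha_r,1-\beta_r\}\ge0.7\rho\gamma$. By~\eqref{eq:keep}, both sums in (ii) are at least $0.35\lambda\rho\gamma=0.35\tau^{25}$.
\end{proof}

\subsection{The random part of the target}\label{sub:random}

Take a set of $N=\lceil2^{d-1+6/\tau}\rceil$ \textit{main points}. For all positive integers $i\le s$ and $k\le d$, take a \textit{block} $B_{i,k}$ of $2^k$ further points. There are at most $2^{2d}$ points in total. Give an independent uniform sign $\pi(pp')$ to every pair of points that contains a main point.

A \textit{task} consists of the following data.
\begin{itemize}
\item A signed graph $(J,\sigma)$ with between $1$ and $s$ vertices, each declared ordinary or marked, in which no two marked vertices are adjacent.
\item A block $B_{i_v,k_v}$ for each marked vertex $v$, with the $i_v$ distinct.
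\item A set $Z$ of at most $d^{14}$ points.
\item For each vertex $v$, at most $d+1$ \textit{demands} $(p,\varsigma)$, where $p\in Z$ and $\varsigma$ is a sign. The points demanded by one vertex are distinct, and they are main points if the vertex is marked.
\end{itemize}
A \textit{placement} maps $V(J)$ injectively to points $\varphi(v)\notin Z$, and chooses a sign $\epsilon(v)$ for each vertex. Ordinary vertices must go to main points. A marked vertex must go to its block and have $\epsilon(v)=+$. A placement is a \textit{solution} if
$$\epsilon(u)\epsilon(v)\pi(\varphi(u)\varphi(v))=\sigma(uv)\qquad\text{and}\qquad\epsilon(v)\pi(\varphi(v)p)=\varsigma$$
for all edges $uv$ and all demands $(p,\varsigma)$ of $v$.

Given a sharing $y$ of $J$, let $w(v)$ be $L_y(v)$ plus the number of demands of $v$. The task is \textit{admissible} if some sharing satisfies the following conditions.
\begin{enumerate}[(T1)]
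\item We have $w(v)\le d+5/\tau$ for ordinary $v$, and $w(v)\le k_v-\tau-1$ for marked $v$.
\item For every ordinary $u$, the sum of $\min\{y(u,r),y(r,u)\}$ over its marked neighbors $r$ is at least $4\tau$.
\item For all distinct ordinary $u,u'$ and each sign $\xi$, one of the following holds. Either their numbers of demands differ by at least $2\tau$, or, for some $v\in\{u,u'\}$, the sum of $y(v,r)$ over the marked neighbors $r$ of $v$ that are not $\xi$-common to $u$ and $u'$ is at least $2\tau$.
\end{enumerate}

\begin{lemma}\label{lem:random}
With positive probability, every admissible task has a solution.
\end{lemma}

\begin{proof}
Fix an admissible task with $h$ edges and demands in total. We may assume $h\ge1$, and we have $h\le d^{17}$. A placement prescribes the signs of $h$ distinct pairs of points, which we say it \textit{uses}. So it is a solution with probability $2^{-h}$.

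Let $n_v$ be the number of choices for $(\varphi(v),\epsilon(v))$, ignoring injectivity. All ordinary vertices have the same $n_v$, and it is at least $2^{d+5/\tau}$. A marked vertex has $n_v\ge2^{k_v-1}\ge2^{w(v)+\tau}$. The number $M$ of placements is at least $\frac12\prod_vn_v$.

Let $X$ be the number of solutions. Let $X'$ be the number of ordered pairs of solutions, equal or not, whose images intersect. We first show that
\begin{equation}\label{eq:moment}
\mathbb EX'\le2^{1-\tau/2}(\mathbb EX)^2.
\end{equation}

Consider two placements $(\varphi,\epsilon)$ and $(\varphi',\epsilon')$ that can be solutions at the same time. Let $P$ be the set of vertices $v$ such that $\varphi(v)=\varphi'(v')$ for some vertex $v'$. The \textit{pattern} of the two placements consists of $P$, the map $v\mapsto v'$, and the signs $\xi_v=\epsilon(v)\epsilon'(v')$. If $v\in P$ is marked, then $v'=v$. Let $D$ be the set of marked vertices in $P$.

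Think of $w(v)$ as spread over the pairs used at $v$, with weight $y(v,u)$ on the pair of an edge $vu$ and weight $1$ on the pair of a demand. Let $\lost(v)$ be the part of $w(v)$ on pairs that the first placement uses and the second does not. Define $\lost'$ symmetrically. The number of pairs used by both placements is
$$j=\frac12\sum_{v\in P}\big(w(v)-\lost(v)+w(v')-\lost'(v')\big).$$
Consequently,
$$\frac{2^j}{\prod_{v\in P}n_v}\le2^{-\tau|D|}\prod_{v\in P}2^{-(\lost(v)+\lost'(v'))/2}.$$

We bound the last product by $\prod_u\omega_u$, taken over all ordinary vertices $u$. There are three cases, and they use disjoint parts of the losses. Below, $r$ ranges over the marked neighbors of $u$.
\begin{enumerate}[(a)]
\item If $u\notin P$, then each $r\in D$ loses $y(r,u)$. Take $\omega_u=2^{-\frac12\sum_{r\in D}y(r,u)}$.
\item If $u\in P$, $u'=u$ and $\xi_u=+$, then $u$ loses $y(u,r)$ for each $r\notin D$. Take $\omega_u=2^{-\frac12\sum_{r\notin D}y(u,r)}$.
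\item Otherwise, the pair of an edge $ur$ can be used by the second placement only for the edge $u'r$. The two prescribed signs must then agree, so $r$ is $\xi_u$-common to $u$ and $u'$. The same holds with the placements exchanged. Also, $\lost(u)+\lost'(u')$ is at least the difference between the numbers of demands of $u$ and $u'$. By (T3), or by (T2) if $u'=u$, we get $\lost(u)+\lost'(u')\ge2\tau$. Take $\omega_u=2^{-\tau}$.
\end{enumerate}
For fixed $D$, condition (T2) shows that the values in (a) and (b) sum to at most $1+2^{-\tau}$. There are at most $2s$ possibilities for $(u',\xi_u)$ in (c). The sum of $2^{-\tau|D|}\prod_u\omega_u$ over all patterns is therefore at most
$$(1+2^{-\tau})^s(1+3s2^{-\tau})^s\le1+2^{-\tau/2}.$$
The empty pattern contributes exactly $1$ to this sum.

Given the first placement and the pattern, there are at most $\prod_vn_v/\prod_{v\in P}n_v\le2M/\prod_{v\in P}n_v$ choices for the second. Both are solutions with probability $2^{j-2h}$. Summing over the nonempty patterns gives $\mathbb EX'\le2M^22^{-2h}2^{-\tau/2}$, which is~\eqref{eq:moment}.

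Let $Y$ be the largest number of solutions with pairwise disjoint images. Tur\'an's theorem gives $Y\ge X^2/X'$, with $0/0$ read as $0$. By the Cauchy--Schwarz inequality and~\eqref{eq:moment}, $\mathbb EY\ge2^{\tau/2-1}$. Put $b=\lfloor2^{\tau/2-2}\rfloor$. As $Y\le2^{2d}$, we have $\Pr(Y\ge b)\ge2^{-2d}$. Placements with disjoint images use disjoint sets of pairs, so Lemma~\ref{lem:tal} applies and gives
$$\Pr(Y=0)\le2^{2d}\exp\big(-b/(4d^{17})\big).$$
A task is described by $d^{O(1)}$ bits, whereas $b$ grows faster than any power of $d$. The union bound over all tasks completes the proof.
\end{proof}

Fix signs $\pi$ as in Lemma~\ref{lem:random}.

\subsection{The target and the homomorphism}\label{sub:target}

We return to $(G,\sigma)$. Contracting the pieces gives a graph of $\F$. So the pieces can be colored with at most $2d+1$ colors, adjacent pieces receiving distinct colors. Number the vertices of each piece in nondecreasing order of $a^*$, and call the number $i_v$ of $v$ its \textit{index}.

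\subsubsection*{Edges with an ordinary end}

For a marked vertex $v$, let $L^\circ(v)$ be the sum of $y(v,u)$ over its ordinary neighbors $u$, and put $k_v=\lceil L^\circ(v)+\tau+1\rceil$.We will see in~\eqref{eq:budget} that $k_v\le d$. We assign points $\varphi(v)$ and signs $\epsilon(v)$ piece by piece, from first to last. The task for a piece $S$ is as follows.
\begin{itemize}
\item The graph $J$ is $G[S]$ without the edges between marked vertices, and a marked vertex $v$ has block $B_{i_v,k_v}$.
\item The set $Z$ consists of the points of all earlier vertices that are adjacent to, or in conflict with, a vertex of $S$. Thus $|Z|\le s(d+1+d^5)\le d^{14}$.
\item For each edge $vu$ with $v\in S$ and $u$ earlier, not both marked, $v$ has the demand $(\varphi(u),\epsilon(u)\sigma(uv))$.
\end{itemize}
The earlier neighbors of a vertex are pairwise in conflict. By the previous steps they have distinct points, so this is indeed a task.

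The restriction of $y$ shows that it is admissible. An edge between two pieces with an ordinary end has share $1$ at its later end. So $w(v)=L_y(v)$ for ordinary $v$ and $w(v)=L^\circ(v)$ for marked $v$, and (T1) follows from Lemma~\ref{lem:loads}. By~\eqref{eq:typical} and~\eqref{eq:keep}, the sum in (T2) is at least $\lambda f_R(u)/2\ge4\tau$. For (T3), recall that two ordinary vertices do not resemble each other, and that an ordinary vertex $v$ has $\back(v)$ demands. Moreover $y(v,r)\ge\lambda\eta/2$ for $r\in A(v)$, and $4\tau^{14}\cdot\lambda\eta/2=2\tau$.

Hence each task has a solution. We obtain $\varphi$ and $\epsilon$ on $V(G)$ such that
\begin{equation}\label{eq:ordinary}
\varphi(u)\ne\varphi(v)\quad\text{and}\quad\pi(\varphi(u)\varphi(v))=\epsilon(u)\epsilon(v)\sigma(uv)
\end{equation}
for every edge $uv$ with an ordinary end.

\subsubsection*{Edges between marked vertices}

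Form a signed graph $\Gamma$ from the subgraph induced by the marked vertices, with the shares $y$. For each chosen pair $u,u'$ of twins, add a vertex $z$. For every $r\in Q$, replace the edges $ur$ and $u'r$ by one edge $zr$ of sign $\sigma(ur)$, and give $z$ the share $(y(u,r)+y(u',r)-1)^+$ of it.

The load of $r$ does not increase. The new share of $z$ equals both
$$y(u,r)-\min\{y(u,r),y(r,u')\}\quad\text{and}\quad y(u',r)-\min\{y(u',r),y(r,u)\}.$$
Write $L_\Gamma$ for the loads in $\Gamma$. By Lemmas~\ref{lem:loads} and~\ref{lem:twins}(ii),
\begin{equation}\label{eq:budget}
\begin{aligned}
L^\circ(v)+L_\Gamma(v)&\le d-\tau^2/200&&\text{if $v$ is marked and not a twin},\\
L^\circ(v)+L_\Gamma(v)+L_\Gamma(z)&\le d+1-\tau^{24}&&\text{if $v$ is a twin with new vertex $z$}.
\end{aligned}
\end{equation}
These inequalities do not depend on $\varphi$, and they give $k_v\le d$ as promised.

By Lemma~\ref{lem:hakimi}, $\Gamma$ has an orientation in which each vertex $v$ has out-degree at most $\lceil L_\Gamma(v)\rceil$. Identifying each $z$ with its vertex $u$ turns $\Gamma$ into an oriented subgraph of $G$ with out-degrees at most $\lfloor2d\rfloor$. By Lemma~\ref{lem:out}, this subgraph has an out-coloring with $\lfloor d^{10}\rfloor$ colors. Giving $z$ the color of $u$ yields an out-coloring of $\Gamma$. Lemma~\ref{lem:codes} now provides codes $\kappa$ for $\Gamma$, with a function $\Lambda$ that depends only on $d$.

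\subsubsection*{The target}

The \textit{label} of a marked vertex $v$ records the color of its piece, its index, whether it is an anchor, whether it is a twin, its point $\varphi(v)$, and its code $\kappa(v)$. If $v$ belongs to a chosen pair $u,u'$, its label also records:
\begin{itemize}
\item the \textit{second code} $\kappa(z)$;
\item a \textit{twist}, equal to $+$ for $u$ and to $\xi$ for $u'$;
\item a \textit{threshold}, namely the least index of a vertex $r$ of the piece with $a^*(r)\ge a(u)-\frac12+\eta$;
\item a \textit{list} of the indices of the at most $4\tau^{14}$ other anchors in Lemma~\ref{lem:twins}(i).
\end{itemize}
Fix a binary encoding of such records. The point takes $k_v+O(\log d)$ bits, a code of size $m$ takes $m+O(\log d)$ bits, the list takes $O(\tau^{14}\log d)$ bits, and the rest takes $O(\log d)$ bits. By~\eqref{eq:budget}, every label takes at most $d-\tau$ bits.

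Let $\mathcal L$ be the set of all records of this form that take at most $d-\tau$ bits and are not declared to be both anchor and twin. Then $|\mathcal L|\le2^{d-\tau+1}$. A twin label \textit{accepts} an anchor label if they have the same piece color, and the index of the anchor is at least the threshold and is not on the list.

The target $H$ is the complete graph on the main points and $\mathcal L$, signed as follows.
\begin{itemize}
\item Two main points $p,p'$ are joined with sign $\pi(pp')$.
\item A main point $p$ and a label with point $p'$ are joined with sign $\pi(pp')$.
\item If one label accepts another, apply $\Lambda$ to the second code of the former and the code of the latter, and multiply by the twist.
\item For any other two labels, apply $\Lambda$ to their codes.
\end{itemize}
This signed graph depends only on $d$.

Switch the vertices of $G$ with $\epsilon(v)=-$, all of which are ordinary. Map each ordinary vertex to its point and each marked vertex to its label. By~\eqref{eq:ordinary}, every edge with an ordinary end goes to an edge of the same sign.

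Adjacent marked vertices have distinct labels, because they differ in piece color or in index. They have the same piece color only if they lie in the same piece. So, by Lemma~\ref{lem:twins}(i), the label of a twin accepts the label of a marked neighbor $r$ exactly when $r\in Q$. In that case $\Lambda(\kappa(z),\kappa(r))=\sigma(ur)$, and the twist gives the correct sign for both $ur$ and $u'r$. Every other edge between marked vertices is an edge of $\Gamma$, and $\Lambda$ gives its sign directly.

Thus $H$ is a bound of $\F$. Its order is at most
$$\lceil2^{d-1+6/\tau}\rceil+2^{d-\tau+1}=\big(1+O(d^{-1/40})\big)\,2^{d-1},$$
which proves Theorem~\ref{th:sharp}.\qed

\section{Conclusion}\label{sec:conclusion}

We have shown that the signed and sign-preserving chromatic numbers of $K_n$-minor-free graphs are asymptotically determined by the extremal function $c(n)$ alone. Any further progress on the size of $\log_2\chi_s(\F_n)$, down to an additive error $o(1)$, is therefore equivalent to progress on $c(n)$.

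Theorem~\ref{th:sharp} does not extend to all minor-closed classes. Graphs of treewidth at most $k$ have density $k$. The construction in~\cite{BDNPSS} that joins a new vertex positively to one copy of a signed graph and negatively to another shows that their sign-preserving chromatic number is at least $2^{k+1}-1$. It would be interesting to know whether the polynomial factor in Theorem~\ref{th:poly} can be replaced by a constant. We also made no attempt to optimize the exponent $1/40$, and we do not know the true order of the error term.

Our methods need large density and say nothing about small $n$. In particular, they leave open the conjecture, discussed in~\cite{BDNPSS}, that planar graphs have signed chromatic number~$10$.

\end{document}
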